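\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\vspace{0.3in}\noindent{\large\bf #1}\par\nopagebreak\vspace{0.15in}}

\begin{document}

\begin{center}
{\LARGE\bf Blow-up Solutions of the Conformal}\\[0.1in]
{\LARGE\bf Scalar Curvature Equation}\\[0.1in]
{\LARGE\bf from a Single Newtonian Potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\begin{abstract}
\noindent We give a short proof of Leung's theorem that, for $n\ge 3$, the equation
$$
\Delta u+n(n-2)Ku^{\frac{n+2}{n-2}}=0 \quad\mbox{in } \R^n\setminus\{0\}
$$
admits smooth positive solutions of arbitrarily fast growth at the origin, with $K$ as close to $1$ as desired and, for $n>4$, Lipschitz on $\R^n$. Both $u$ and $K$ are given by formulas involving standard bubbles, their Newtonian correction and a cut-off. The same estimate shows that $K$ is $C^1$ when $n\ge5$, Lipschitz when $n=4$, and H\"older continuous with exponent $1/2$ when $n=3$.
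\end{abstract}

\vspace{0.2in}

\noindent KEY WORDS: critical exponent, isolated singularity, blow-up, Newtonian potential.\\[0.05in]
AMS MS CLASSIFICATIONS: Primary 35J60; Secondary 53C21.

\head{1. \ Introduction}

Let $n\ge3$, and put $m=(n-2)/2$ and $p=(n+2)/(n-2)$. We are concerned with smooth positive solutions of
\begin{equation}\tag{1.1}
\Delta u+n(n-2)Ku^p=0\quad\mbox{in } \R^n\setminus\{0\}
\end{equation}
when $K$ is close to $1$. Such a solution has {\it slow decay} if $u(x)=O(|x|^{-m})$ as $x\to0$, and is a {\it blow-up solution} otherwise. For $K\equiv1$ the equation is satisfied on all of $\R^n$ by the {\it standard bubbles}
$$
\left(\frac{\lambda}{\lambda^2+|x-\xi|^2}\right)^{m},\qquad \lambda>0,\ \ \xi\in\R^n.
$$
We write $U(x)=(1+|x|^2)^{-m}$, and $B(\xi,\rho)$ for the open ball of center $\xi$ and radius $\rho$. Our aim is an elementary proof of the following.

\medskip
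\noindent{\bf Theorem 1.2.} {\it Let $n\ge3$ and $0<\varepsilon<1$. Let $B_i=B(x_i,\rho_i)$, $i\ge1$, be pairwise disjoint balls with $0<4\rho_i\le|x_i|\le1$ and $x_i\to0$, and let $M_i$ be any positive numbers. There are smooth positive functions $u$ and $K$ on $\R^n\setminus\{0\}$ which satisfy {\rm(1.1)} and have these properties.
\begin{itemize}
\item[\rm(a)] $u(x_i)\ge M_i$ for all $i$.
\item[\rm(b)] $|K(x)-1|\le\varepsilon e^{-1/|x|}\le\varepsilon$ for all $x\ne0$.
\item[\rm(c)] $u=U$ and $K=1$ outside $\bigcup_iB_i$.
\item[\rm(d)] Set $K(0)=1$. If $n\ge5$, then $K\in C^1(\R^n)$ and $|\nabla K|\le\varepsilon$. If $n=4$, then $K$ is Lipschitz on $\R^n$. If $n=3$, then $K$ is H\"older continuous on $\R^n$ with exponent $1/2$.
\end{itemize}}

For instance, take $x_i=(2^{-i},0,\dots,0)$, $\rho_i=\delta|x_i|$ with $0<\delta\le1/4$, and $M_i=i\,|x_i|^{-m}$. Then $u$ is a blow-up solution, and the measure of $\bigcup_i B_i$ tends to zero with $\delta$. Larger $M_i$ give any prescribed rate of growth.

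Caffarelli, Gidas and Spruck \cite{CGS} prove slow decay when $K$ is constant near the origin. Chen and Lin \cite{CL,Lin} extend this under flatness conditions on $K$, and Lin conjectures that positivity and H\"older continuity of $K$ are enough. Taliaferro \cite{T1} obtains blow-up solutions by superposing bubbles, allowing $\sup K/\inf K>2^{4/(n-2)}$, and asks whether a smaller ratio forces slow decay.

Leung \cite{L} answers Taliaferro's question in the negative, and disproves Lin's conjecture for $n>4$ by means of a Lipschitz $K$. He splices Delaunay--Fowler solutions with bubbles, controls the error through the relation between neck-size and period, and moves the pieces into disjoint balls by Kelvin transforms. Theorem 1.2 contains his results, including the bound $|K-1|\le|x|^{m-\beta}$ in the note added to his preprint (take $\varepsilon$ small). It also covers dimensions $3$ and $4$, where the preprint leaves Lin's conjecture open.

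Taliaferro and Zhang \cite{TZ1} find arbitrarily large solutions with $K$ continuous, for all $n\ge3$. Examples with $K\in C^1$ are due to Taliaferro \cite{T2} for $n\ge6$ (see Du and Yang \cite{DY} for higher order equations), and to Du, Yang and Yang \cite{DYY} for $n=5$. These three papers allow $K$ to approximate a general $C^1$ function, a problem which we do not treat. They add to an infinite sum of bubbles a correction that solves a truncated nonlinear equation, by sub- and supersolutions or by monotone iteration. For $n=3$ and $4$, a positive $C^1$ function $K$ does force slow decay \cite{CL,TZ2}, so the $C^1$ conclusion in (d) cannot be extended to these dimensions.

The point of the present proof is that no nonlinear equation, ordinary or partial, has to be solved. Let $V$ be a highly concentrated bubble. The sum $W=U+V$ is a poor candidate, since its coefficient $K=(U^p+V^p)/W^p$ drops to $2^{-4/(n-2)}$ where $U=V$. We add to $W$ the Newtonian potential $w$ of the known function $n(n-2)(W^p-U^p-V^p)$. The coefficient of $W+w$ is then exactly
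$$
(1+w/W)^{-p},
$$
and one pointwise bound on $w$ and $\nabla w$ controls it in every dimension (section 2). A cut-off confines the change to a given ball, so that different balls do not interact (section 3). The regularity of $K$ is read off in section 4.

Adding a correction to a sum of bubbles and defining $K$ from the result is Taliaferro's idea, and potentials of residual terms are used in \cite{T2,DY,DYY}. Altering one bubble inside disjoint balls is the plan of \cite{L}. Weighted potential bounds like (2.7) below are common in gluing constructions; see, for example, \cite{WY}. From the literature we use only textbook facts on Poisson's equation \cite{GT}.

\head{2. \ Corrected sum of two standard bubbles}

Throughout, $C$ denotes positive constants depending on $n$ only, and
$$
\gamma:=\min\{m,2\}.
$$
Thus $\gamma=1/2$ for $n=3$, $\gamma=1$ for $n=4$, and $\gamma>1$ for $n\ge5$. Fix $\xi$ with $|\xi|\le1$, and let $B=B(\xi,1/2)$. For $0<\lambda\le1/2$ set
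$$
s(x)=\sqrt{\lambda^2+|x-\xi|^2},\qquad V=\lambda^ms^{-2m},\qquad W=U+V.
$$
Since $|\nabla U|\le mU$ and $|\nabla V|\le2mV/s$, we have
\begin{equation}\tag{2.1}
\lambda\le s\le1,\qquad 4^{-m}\le U\le1,\qquad|\nabla W|\le2mW/s\qquad\mbox{in } B.
\end{equation}
With $\omega_n$ the volume of the unit ball, define
\begin{equation}\tag{2.2}
E=W^p-U^p-V^p\ge0,\qquad w(x)=\frac1{\omega_n}\int_B|x-y|^{2-n}E(y)\,dy\ge0.
\end{equation}
As $E$ is smooth and bounded, $w$ is smooth in $B$, its gradient is obtained by differentiating under the integral sign, and $-\Delta w=n(n-2)E$ in $B$ \cite[Lemmas 4.1, 4.2, Theorem 6.17]{GT}. Because $U$ and $V$ are standard bubbles, $-\Delta(W+w)=n(n-2)W^p$. In other words,
\begin{equation}\tag{2.3}
\Delta(W+w)+n(n-2)K_*\,(W+w)^p=0\quad\mbox{in } B,\qquad K_*:=(1+w/W)^{-p}.
\end{equation}

\medskip
\noindent{\bf Lemma 2.4.} {\it In $B$ we have}
\begin{equation}\tag{2.5}
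w+s|\nabla w|\le Cs^\gamma V.
\end{equation}

\noindent{\bf Proof.} We first show that
\begin{equation}\tag{2.6}
E\le Cs^{\gamma-2}V=C\lambda^ms^{\gamma-n}\quad\mbox{in } B.
\end{equation}
Where $V\le1$, the mean value theorem gives $E\le W^p-U^p\le CV$, and this suffices because $s\le1$ and $\gamma\le2$. Where $V\ge1$, it gives $E\le W^p-V^p\le CV^{p-1}$. Here $p-1=2/m$, $\gamma\le m$ and $V^{1/m}=\lambda/s^2\le1/s$, so that
$$
V^{p-1}=V^{\gamma/m}\,V^{(2-\gamma)/m}\le Vs^{\gamma-2}.
$$
This proves (2.6).

Given $x\in B$, choose $z$ with $|z-\xi|=\lambda$ on the side of $\xi$ opposite to $x$. Then $|x-z|=|x-\xi|+\lambda\ge s(x)$, while $|y-z|\le2s(y)$ for every $y$. Hence, for $k=1,2$,
\begin{equation}\tag{2.7}
\begin{split}
\int_B|x-y|^{k-n}s(y)^{\gamma-n}\,dy&\le C\int_{\R^n}|x-y|^{k-n}|y-z|^{\gamma-n}\,dy\\
&=C|x-z|^{k+\gamma-n}\le Cs(x)^{k+\gamma-n}.
\end{split}
\end{equation}
The integral over $\R^n$ converges since $k,\gamma>0$ and $k+\gamma\le2+m<n$, and its dependence on $|x-z|$ follows by scaling. By (2.6), the case $k=2$ gives $w\le C\lambda^ms^{2+\gamma-n}=Cs^\gamma V$, and the case $k=1$ gives $|\nabla w|\le Cs^{\gamma-1}V$. \hfill$\Box$

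\medskip
Since $w/W\ge0$, we have $|K_*-1|\le p\,w/W$ and
$$
|\nabla K_*|\le p\,|\nabla(w/W)|\le p\left(\frac{|\nabla w|}{W}+\frac{w\,|\nabla W|}{W^2}\right).
$$
So (2.1) and (2.5) yield the main estimate
\begin{equation}\tag{2.8}
|K_*-1|+s|\nabla K_*|\le Cs^\gamma\,\frac VW\quad\mbox{in } B.
\end{equation}
Moreover, $V/W\le1$ and $W\ge4^{-m}$ imply that, in $B$,
\begin{equation}\tag{2.9}
\frac VW\le\left(\frac VW\right)^{\alpha/(2m)}\le C\,\frac{\lambda^{\alpha/2}}{s^\alpha}\qquad\mbox{for } 0\le\alpha\le2m.
\end{equation}
Taking $\alpha=\gamma$, we obtain $|K_*-1|\le C\lambda^{\gamma/2}$ in $B$.

\head{3. \ Construction}

We begin with a single ball $B(\xi,\rho)$, where $|\xi|\le1$ and $\rho\le1/4$. Fix a smooth function $\chi\ge0$ which has compact support in $B(\xi,\rho)$ and equals $1$ on $B(\xi,\rho/2)$. Define smooth functions on $\R^n$ by
\begin{equation}\tag{3.1}
u_\lambda=U+\chi\,(V+w)>0,\qquad K_\lambda=\frac{-\Delta u_\lambda}{n(n-2)\,u_\lambda^p}.
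\end{equation}
Then $u_\lambda(\xi)\ge V(\xi)=\lambda^{-m}$. Outside $B(\xi,\rho)$ we have $u_\lambda=U$ and $K_\lambda=1$, and in $B(\xi,\rho/2)$ we have $K_\lambda=K_*$. On the remaining annulus $A=\{\rho/2\le|x-\xi|\le\rho\}$ we claim that, with $\xi$, $\rho$ and $\chi$ fixed,
\begin{equation}\tag{3.2}
K_\lambda\to1\quad\mbox{in } C^1(A)\quad\mbox{as }\lambda\to0.
\end{equation}
Indeed, let $\psi=V+w$ and $A'=\{\rho/4<|x-\xi|<2\rho\}\subset B$. On $A'$, the bubble $V$ and each of its derivatives tend to zero uniformly. Hence the same is true of
$$
-\Delta\psi=n(n-2)\left[(U+V)^p-U^p\right],
$$
and $0\le\psi\le CV\to0$ by (2.5). The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT}, applied in turn to $\psi$ and to its first and second derivatives, gives
$$
\|\psi\|_{C^3(A)}\le C(n,\rho)\left(\|\psi\|_{C^0(A')}+\|\Delta\psi\|_{C^2(A')}\right)\to0.
$$
Thus $u_\lambda\to U$ in $C^3(A)$, which proves (3.2). Together with the last line of section 2, this shows that $K_\lambda\to1$ uniformly on $\R^n$.

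Now carry out (3.1) in each ball $B_i$ of Theorem 1.2, with $\lambda=\lambda_i$, and call the resulting functions $u_i$ and $K_i$. For all sufficiently small $\lambda_i$ we have
\begin{equation}\tag{3.3}
u_i(x_i)\ge M_i,\qquad\sup_{\R^n}|K_i-1|\le\varepsilon e^{-2/|x_i|}.
\end{equation}
Set
\begin{equation}\tag{3.4}
u=U+\sum_i(u_i-U),\qquad K=1+\sum_i(K_i-1).
\end{equation}
The $i$-th terms are supported in $B_i$. These balls are disjoint, and each compact subset of $\R^n\setminus\{0\}$ meets only finitely many of them. So near any point other than the origin, $(u,K)$ coincides with one of the pairs $(u_i,K_i)$ or with $(U,1)$. Therefore $u$ and $K$ are smooth there, $u>0$, and (1.1) and (c) hold. Since $|x|\ge|x_i|/2$ in $B_i$, (3.3) gives (a) and (b). In particular $K>0$.

\head{4. \ The Lipschitz condition}

It remains to prove (d), and for this we may decrease each $\lambda_i$ further. Note that (3.4) gives $K(0)=1$.

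Suppose that $n\ge5$, so that $\gamma>1$. By (2.8) and (2.9) with $\alpha=\gamma-1$,
$$
|\nabla K_*|\le C\lambda^{(\gamma-1)/2}\quad\mbox{in } B.
$$
In view of (3.2), we can choose $\lambda_i$ so small that $|K_i-1|+|\nabla K_i|\le2^{-i}\varepsilon$ on $\R^n$. The series for $K$ then converges in $C^1(\R^n)$, and $|\nabla K|\le\varepsilon$. In particular, $K$ is Lipschitz on $\R^n$.

Suppose that $n=3$ or $4$, so that $\gamma\le1$. By (2.8), $|\nabla K_*|\le Cs^{\gamma-1}\le C|x-\xi|^{\gamma-1}$. By (3.2), we can choose $\lambda_i$ so that $|\nabla K_i|\le1$ on the corresponding annulus. Thus
$$
|\nabla K_i(x)|\le C|x-x_i|^{\gamma-1}\quad\mbox{for } x\ne x_i,
$$
with $C$ independent of $i$. Integration along the segment from $x$ to $y$ gives
$$
|K_i(x)-K_i(y)|\le C\int_{-|x-y|}^{|x-y|}|t|^{\gamma-1}\,dt\le C|x-y|^\gamma\quad\mbox{for } x,y\in\R^n.
$$
As the balls are disjoint, at most two terms of $K(x)-K(y)=\sum_i\,[K_i(x)-K_i(y)]$ are nonzero. Hence $|K(x)-K(y)|\le2C|x-y|^\gamma$ for all $x,y\in\R^n$, where $\gamma=1$ if $n=4$ and $\gamma=1/2$ if $n=3$. This completes the proof of Theorem 1.2. \hfill$\Box$

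\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, {\it Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{CL} C.-C. Chen and C.-S. Lin, {\it Estimates of the conformal scalar curvature equation via the method of moving planes}, Comm. Pure Appl. Math. {\bf 50} (1997), 971--1017.

\bibitem{DY} X. Du and H. Yang, {\it Large singular solutions for conformal $Q$-curvature equations on $\mathbb{S}^n$}, J. Differential Equations {\bf 280} (2021), 618--643.

\bibitem{DYY} X. Du, H. Yang and R. Yang, {\it Large singular solutions for the conformal scalar curvature equation}, arXiv:2612.05208 (2026).

\bibitem{GT} D. Gilbarg and N. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{L} M. C. Leung, {\it Blow-up solutions of nonlinear elliptic equations in $\R^n$ with critical exponent}, Math. Ann. {\bf 327} (2003), 723--744; preprint arXiv:math/0202244.

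\bibitem{Lin} C.-S. Lin, {\it Estimates of the scalar curvature equation via the method of moving planes III}, Comm. Pure Appl. Math. {\bf 53} (2000), 611--646.

\bibitem{T1} S. Taliaferro, {\it On the growth of superharmonic functions near an isolated singularity, I}, J. Differential Equations {\bf 158} (1999), 28--47.

\bibitem{T2} S. Taliaferro, {\it Existence of large singular solutions of conformal scalar curvature equations in $S^n$}, J. Funct. Anal. {\bf 224} (2005), 192--216.

\bibitem{TZ1} S. Taliaferro and L. Zhang, {\it Arbitrarily large solutions of the conformal scalar curvature problem at an isolated singularity}, Proc. Amer. Math. Soc. {\bf 131} (2003), 2895--2902.

\bibitem{TZ2} S. Taliaferro and L. Zhang, {\it Asymptotic symmetries for conformal scalar curvature equations with singularity}, Calc. Var. Partial Differential Equations {\bf 26} (2006), 401--428.

\bibitem{WY} J. Wei and S. Yan, {\it Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb{S}^N$}, J. Funct. Anal. {\bf 258} (2010), 3048--3081.

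\end{thebibliography}

\end{document}
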